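# The lower of two ordered solutions is bounded: a short proof of the Hisa–Miyamoto threshold theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hisa and Miyamoto proved that, for $u_t-\Delta u=f(u)$ in $\mathbb R^N$ with $f$ of exponential or faster growth, the radial singular stationary solution separates global existence from instantaneous nonexistence. We deduce both halves of their theorem from one elementary fact: if two solutions are ordered and have different initial data, then the lower one is locally bounded. The proof needs no asymptotics of the singular solution, and it works under weaker assumptions on $f$.

## 1. Introduction

Consider the problem
$$
u_t-\Delta u=f(u)\quad\text{in }D_T:=\mathbb R^N\times(0,T),\qquad u(\cdot,0)=u_0 ,
$$
where $0<T\le\infty$. Initial data are always measurable functions $\mathbb R^N\to[0,\infty)$. Let $G(x,t)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$ and
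$$
S(t)\varphi=G(\cdot,t)*\varphi,\qquad V[g](x,t)=\int_0^t\!\!\int_{\mathbb R^N}G(x-y,t-s)\,g(y,s)\,dy\,ds .
$$
As in [HM1], a *solution* in $D_T$ with datum $u_0$ is a measurable function $u\ge0$ such that
$$
u=S(t)u_0+V[f(u)]<\infty\quad\text{a.e. in }D_T. \tag{1}
$$
A *singular steady state* is a radial function $0\le U\in C^2(\mathbb R^N\setminus\{0\})$ such that $-\Delta U=f(U)$ for $x\ne0$ and $U(x)\to\infty$ as $x\to0$. We assume:

**(H)** $f:[0,\infty)\to[0,\infty)$ is locally Lipschitz, nondecreasing and unbounded. On some half-line $[M,\infty)$, $f$ is positive and $\log f$ is convex.

**Theorem 1.** *Let $N\ge3$, assume* (H)*, and let $U$ be any singular steady state.*

(i) *If $u_0\le U$ a.e., and $u_0<U$ on a set of positive measure, then there is a solution $u\le U$ in $D_\infty$ with datum $u_0$. After modification on a null set, every such solution is classical in $D_\infty$ and bounded on $\mathbb R^N\times[\tau,\tau']$ whenever $0<\tau<\tau'<\infty$.*

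(ii) *$U$ is a solution in $D_\infty$ with datum $U$.*

(iii) *If $u_0\ge U$ a.e., and $u_0>U$ on a set of positive measure, then for no $T>0$ is there a solution in $D_T$ with datum $u_0$ such that $u\ge U$ a.e.*

### Previous results

Results of this type are due to Peral and Vázquez [PV] for $f(u)=2(N-2)e^u$ in the unit ball, and to Galaktionov and Vázquez [GV] for powers. Ioku, Ruf and Terraneo [IRT] treated a related model in two dimensions.

Hisa and Miyamoto [HM1, Theorem 1.3] proved Theorem 1 for uniformly locally integrable data, under the following assumptions:

- (A1) $f\in C^1[0,\infty)\cap C^2(0,\infty)$ and $f(0)=f'(0)=0$.
- (A2) $f'>0$ and $f''>0$ on $(0,\infty)$.
- (A3) $g=\log f$ is convex near infinity, and $g''/(g')^2\to0$ at infinity.
- (A4) $zf(z)\ge\frac{2N}{N-2}\int_0^zf$ for all $z\ge0$.

These imply (H), so Theorem 1 contains their theorem.

Theirs is the only proof I know of for this class of nonlinearities. It starts from the sharp asymptotics of $U$ at the origin, due to Miyamoto and Naito [MN2], and derives from them four lemmas of pointwise estimates. Part (i) is proved by a bootstrap in uniformly local Lebesgue spaces. For part (iii), the authors pass to weak solutions and compare them, by duality, with maximal solutions of auxiliary problems in $\mathbb R^N$ and in balls. An induction then improves $u>\alpha U$ to $u>(\alpha+\frac12)U$ near the origin. The sequel [HM2], on nonuniqueness, extends (ii) to other nonlinearities by the same method.

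### What is new

We replace these arguments by the following statement, which involves neither stationarity nor symmetry.

**Theorem 2.** *Let $N\ge1$ and assume* (H)*. Let $v\le u$ be solutions in $D_T$ with data $v_0\le u_0$, where $v_0<u_0$ on a set of positive measure. Then $v\in L^\infty_{\rm loc}(D_T)$.*

Taking $U$ as the upper solution gives the boundedness in (i). Taking $U$ as the lower solution gives (iii).

To prove Theorem 2, we show that locally $qv\le u+C$ for a large $q$. Log-convexity then gives $f(v)^q\le C(1+f(u))$. The right side is locally integrable simply because $u$ is a solution, and Hölder's inequality bounds $v$. This is why no asymptotics of $U$ are needed.

The ideas of turning an additive gap into a multiplicative one, and of using log-convexity to gain integrability, appear in [HM1, §§5–6], which builds on [PV]. The principle that a weak solution prevents the blow-up of suitable classical solutions below it goes back to [BC, BCMR, M], for bounded data in bounded domains. We use no result from these papers. Beyond basic real analysis and ODE theory, we use only the textbook regularity of heat potentials, to pass from "bounded" to "classical" in (i).

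Theorem 1 holds for every singular steady state, so the uniqueness and asymptotics of $U$ stated in [HM1, Proposition 1.2] are neither used nor reproved. For completeness, the appendix shows directly that $U$ exists under (A1)–(A4).

## 2. Proof of Theorem 2

Since $\log f$ is unbounded above, we may enlarge $M$ so that the right derivative $a$ of $\log f$ at $M$ is positive. By convexity,
$$
f(z+h)\ge e^{ah}f(z)\qquad(z\ge M,\ h\ge0). \tag{2}
$$
In this section, balls are open balls in $\mathbb R^{N+1}$, and inequalities involving solutions hold almost everywhere. Constants $C$ may depend on the solutions, the balls and the parameters, but not on the point.

We first record the standard fact that distant sources make a bounded contribution to (1).

**Lemma 3.** *Let $u$ be a solution in $D_T$, and let $B'\Subset B\Subset D_T$ be balls. Then $f(u)\in L^1(B)$, and*
$$
u\le V[\mathbf 1_Bf(u)]+C\quad\text{in }B'.
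$$

*Proof.* Choose $\tau<T$ with $B\subset D_\tau$, and a point $(x_1,t_1)$ with $t_1>\tau$ at which (1) holds. The function $G(x_1-y,t_1-s)$ has a positive lower bound for $(y,s)\in B$. Hence $f(u)\in L^1(B)$.

Let $(x,t)\in B'$, and let $(y,s)\notin B$ with $0\le s<t$. Put $\sigma=t-s$, $\sigma_1=t_1-s$ and $\theta=(\tau/t_1)^{1/2}<1$. Then $t_1-\tau\le\sigma_1\le t_1$ and $\sigma\le\theta^2\sigma_1$, so
$$
\frac{|x_1-y|^2}{\sigma_1}\le\frac{|x-y|^2}{\theta\sigma_1}+\frac{|x_1-x|^2}{(1-\theta)\sigma_1}\le\theta\,\frac{|x-y|^2}{\sigma}+C .
$$
Therefore
$$
\frac{G(x-y,\sigma)}{G(x_1-y,\sigma_1)}\le C\sigma^{-N/2}e^{-(1-\theta)|x-y|^2/4\sigma}\le C\bigl(\sigma+|x-y|^2\bigr)^{-N/2}\le C,
$$
because $B'$ is at a positive distance from the complement of $B$. Integrating this kernel bound against $u_0$ (with $s=0$) and against $\mathbf 1_{B^c}f(u)$ gives
$$
S(t)u_0+V[\mathbf 1_{B^c}f(u)]\le C\,u(x_1,t_1)<\infty\quad\text{in }B'.
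$$
The lemma now follows from (1). ∎

*Proof of Theorem 2.* Fix concentric balls $B_3\Subset B_2\Subset B_1\Subset B_0\Subset D_T$ about an arbitrary point of $D_T$. We show that $v$ is bounded in $B_3$.

**Step 1: an additive gap gives a multiplicative gap.** We claim that, for $j\in\{0,1\}$, $h>0$ and $L\ge M$,
$$
u-v\ge h\ \text{ in }B_j\cap\{v\ge L\}\quad\Longrightarrow\quad e^{ah}v\le u+C\ \text{ in }B_{j+1}. \tag{3}
$$
Put $\lambda=e^{ah}$. Using (2) where $v\ge L$, and the monotonicity of $f$ where $v<L$, we get $\lambda f(v)\le f(u)+\lambda f(L)$ in $B_j$. Apply Lemma 3 to $v$ and (1) to $u$. In $B_{j+1}$ this gives
$$
\lambda v\le V[\mathbf 1_{B_j}\lambda f(v)]+C\le V[f(u)]+\lambda f(L)\,t+C\le u+C .
$$

**Step 2: apply (3) twice.** Subtracting the equations for $u$ and $v$ gives
$$
u-v\ge S(t)\min\{u_0-v_0,1\}.
$$
The right side is continuous and strictly positive for $t>0$. So $u-v\ge\delta$ in $B_0$ for some $\delta>0$, and (3) yields
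$$
u-v\ge(e^{a\delta}-1)v-C\quad\text{in }B_1 .
$$
Hence the hypothesis of (3) holds with $j=1$ for *every* $h>0$, provided $L$ is large enough. Choose $h$ so that $e^{ah}=q:=N+2$. Then
$$
qv\le u+C\quad\text{in }B_2. \tag{4}
$$

**Step 3: conclusion.** By (4), for a sufficiently large constant $K\ge M$,
$$
v\le\tfrac1q\max\{u,M\}+\bigl(1-\tfrac1q\bigr)K\quad\text{in }B_2 .
$$
Since $f$ is nondecreasing, and log-convex on $[M,\infty)$,
$$
f(v)^q\le f(K)^{q-1}\max\{f(u),f(M)\}\quad\text{in }B_2 .
$$
By Lemma 3, $f(u)\in L^1(B_2)$, so $f(v)\in L^q(B_2)$.

Let $q'=q/(q-1)$. Since $\int G(x,t)^{q'}dx=Ct^{-N/(2N+2)}$, we have $G\in L^{q'}(D_\tau)$ for every finite $\tau$. Choose $\tau$ with $B_2\subset D_\tau$. Lemma 3 and Hölder's inequality give
$$
v\le V[\mathbf 1_{B_2}f(v)]+C\le\|G\|_{L^{q'}(D_\tau)}\|f(v)\|_{L^q(B_2)}+C\quad\text{in }B_3 .\qquad ∎
$$

## 3. Proof of Theorem 1

**Part (ii).** Write $U=U(r)$ and $m(r)=-r^{N-1}U'(r)$, so that $m'=r^{N-1}f(U)\ge0$. If $m(r_0)<0$ for some $r_0$, then $U$ is increasing on $(0,r_0)$, contrary to $U(0+)=\infty$. So $m\ge0$, $U$ is nonincreasing, and
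$$
\frac{r^N}{N}f(U(r))\le\int_0^r\rho^{N-1}f(U(\rho))\,d\rho\le m(1)\qquad(0<r\le1).
$$
Together with (2), this gives $U(r)=O(\log\frac1r)$ as $r\to0$. Thus $U$ and $f(U)$ both belong to $L^1(\mathbb R^N)+L^\infty(\mathbb R^N)$. Moreover $m(0+)=0$, since otherwise $U\ge cr^{2-N}$ near $0$ for some $c>0$.

It follows that $r^{N-1}(U+|U'|)\to0$ as $r\to0$. Green's formula on $\{|x|>r\}$ therefore gives, in the limit,
$$
\int U\,\Delta\varphi\,dx=-\int f(U)\,\varphi\,dx\qquad\text{for all }\varphi\in C_c^\infty(\mathbb R^N).
$$
By density, this holds for all Schwartz functions $\varphi$. The choice $\varphi=G(x-\cdot,s)$ gives $\partial_sS(s)U=-S(s)f(U)$. Integrate over $s\in(\varepsilon,t)$ and let $\varepsilon\to0$. Since $S(\varepsilon)U(x)\to U(x)$ for $x\neq0$, we obtain
$$
U=S(t)U+V[f(U)]\qquad(x\ne0,\ t>0).
$$

**Part (iii).** If such a solution $u$ existed, then by (ii) we could apply Theorem 2 with $v=U$. So $U$ would be essentially bounded near $x=0$, which is false.

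**Part (i).** We use the usual monotone iteration
$$
u^{(0)}=0,\qquad u^{(k+1)}=S(t)u_0+V[f(u^{(k)})].
$$
By (ii) and induction, $u^{(k)}\le u^{(k+1)}\le U$. By monotone convergence, the limit is a solution in $D_\infty$ lying below $U$.

Now let $u\le U$ be any solution in $D_\infty$ with datum $u_0$. Theorem 2, with $U$ as the upper solution, shows that $u\in L^\infty_{\rm loc}(D_\infty)$. Also $u\le U(1)$ for $|x|\ge1$. Hence $u$ is essentially bounded on every strip $\mathbb R^N\times[\tau,\tau']$ with $0<\tau<\tau'<\infty$.

Redefine $u$ on a null set so that it equals the right side of the equation in (1) everywhere. For a.e. $\tau>0$ we have $u(\tau)\in L^\infty(\mathbb R^N)$, and the semigroup property gives
$$
u(t)=S(t-\tau)u(\tau)+\int_\tau^tS(t-s)f(u(s))\,ds\qquad(t>\tau).
$$
The heat potential of a bounded source is locally Hölder continuous. If the source is also locally Hölder continuous, the potential is $C^{2,1}$ and solves the inhomogeneous heat equation (see [LSU, Chapter IV]). The first fact shows that $u$, and hence $f(u)$, is locally Hölder continuous in $D_\infty$. The second then shows that $u$ is a classical solution there. ∎

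## Appendix. Existence of a singular steady state

This appendix is not used above. The method, a limit of regular solutions controlled by Pohozaev's identity, is a known one; compare [MN1, MN2] and [HM1, §3].

**Proposition 4.** *If $N\ge3$ and* (A1)–(A4) *hold, then a singular steady state exists.*

*Proof.* For $\alpha>0$, let $w=w_\alpha$ solve
$$
(r^{N-1}w')'=-r^{N-1}f(w),\qquad w(0)=\alpha,\quad w'(0)=0 .
$$
Then $w'(r)<0$ for $r>0$, up to and including the first zero of $w$ if there is one. Put $\Phi(z)=\int_0^zf$ and
$$
P_b(r)=r^N\bigl(\tfrac12w'^2+\Phi(w)\bigr)+b\,r^{N-1}ww' .
$$
Then $P_b(0)=0$ and
$$
P_b'=r^{N-1}\Bigl[\bigl(b-\tfrac{N-2}2\bigr)w'^2+N\Phi(w)-b\,wf(w)\Bigr].
$$

*Positivity.* For $b=(N-2)/2$, (A4) gives $P_b\le0$. At a first zero of $w$ we would have $P_b>0$. So $w$ is positive and defined on $[0,\infty)$.

*Upper bound.* Since $w$ decreases, $-r^{N-1}w'\ge r^Nf(w)/N$. Hence
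$$
\int_{w(r)}^\infty \frac{dz}{f(z)}\ge \frac{r^2}{2N}.
$$
By (2), $1/f$ is integrable at infinity. So for each $r>0$, $w_\alpha(r)$ is bounded independently of $\alpha$.

*Lower bound.* Take $b=(N-2)/4$. By (2), $\Phi(z)\le\Phi(M)+f(z)/a$ for $z\ge M$. So there is $L_0>0$ such that $N\Phi(z)\le bzf(z)$ for $z\ge L_0$. We claim that, for $\alpha>L\ge L_0$,
$$
w_\alpha(r)\ge\frac L2-\frac{f(L)}{2N}r^2\qquad(r>0). \tag{5}
$$
This is clear wherever $w\ge L$. Suppose that $w(\rho)=L$. Then $P_b(\rho)\le0$, which gives $\rho|w'(\rho)|\le2bL$. For $r\ge\rho$, the equation therefore yields
$$
|w'(r)|\le\frac{N-2}2L\rho^{N-2}r^{1-N}+\frac{f(L)}{N}\,r .
$$
Integrating from $\rho$ to $r$ proves (5).

*The limit.* On each compact interval in $(0,\infty)$, the functions $w_\alpha$ and $(r^{N-1}w_\alpha')'$ are bounded uniformly in $\alpha$. Hence the $w_\alpha$ are bounded in $C^2$ there. By the Arzelà–Ascoli theorem and the equation, they converge in $C^2_{\rm loc}(0,\infty)$, along some sequence $\alpha\to\infty$, to a solution $U\ge0$. By (5), $\liminf_{r\to0}U(r)\ge L/2$ for every $L\ge L_0$. Thus $U(0+)=\infty$. ∎
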